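\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\thop{\theta_{op}}
\def\thb{\bar\theta}
\def\eps{\varepsilon}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\cS{{\cal S}}
\def\cE{{\cal E}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The vacuum angle selected by the quark masses:\\ a proof in lattice QCD with exact chiral symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Strocchi has proposed that the vacuum angle be treated as a central operator $\thop$, whose spectrum is integrated over in the functional integral. He argued that the quark masses then force $\thop=\theta_M=\arg\det M$ in the infinite volume limit, and checked the mechanism in a quadratic approximation to the Schwinger model. We prove it for four-dimensional $SU(N)$ lattice QCD with dynamical overlap quarks and admissible gauge fields, at every sufficiently weak coupling and for arbitrarily small non-zero masses. The proof also covers the lattice Schwinger model with the full mass term. On a torus of side $L$, the operator $\thop$ may be replaced by $\theta_M$ in the correlation functions, and these are $CP$ symmetric, up to errors $O(L^{-1/2})$. Their limit points are Gibbs states of the local theory with $\theta=\theta_M$, and so are those of any topological sector of sub-extensive charge. No mass gap, cluster property or regularity of the vacuum energy is assumed.
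\end{abstract}

\noindent{\bf Mathematics Subject Classification}: 81T13, 81T25, 81V05, 82B20

\noindent{\bf Keywords}: Lattice QCD, Vacuum angle, Fixed topology, Strong $CP$ problem

\section{Introduction}

The topological term gives a gauge field of charge $Q$ the phase $e^{-i\theta Q}$. By the anomaly, a complex quark mass matrix $M$ contributes the phase $e^{i\theta_MQ}$, with $\theta_M=\arg\det M$. In a volume $V$ one therefore has
\begin{equation}\label{Zn}
Z(\theta)=Z(\theta_M)\sum_n p_n\,e^{-in\thb},\qquad \thb\equiv\theta-\theta_M ,
\end{equation}
where $p_n$ is the probability of the sector $Q=n$ at $\theta=\theta_M$. In the usual treatment $\theta$ is a free parameter, and the observed smallness of $\thb$ is the strong $CP$ problem (see \cite{Ai} for a recent review).

Strocchi \cite{St}, building on \cite{MS}, regards $\theta$ as a point in the spectrum of the central operator $\thop$ which represents the large gauge transformations. He integrates over this spectrum before taking $V\to\infty$ (\cite{St}, eqs.\,(4.11), (4.12)) and concludes that the mass term selects $\thop=\theta_M$. A related alignment was suggested in \cite{Lee}. The calculation in \cite{St} concerns the bosonized Schwinger model with the cosine replaced by a quadratic term. For QCD the conclusion rests on an analogy with spins in an external field.

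The available results do not turn this analogy into a proof. The Vafa--Witten inequality $|Z(\theta)|\le Z(\theta_M)$ \cite{VW} gives no suppression of the other angles. Moreover $Z(\theta)$ is an oscillatory integral, so that cancellations in $\int d\theta\,Z(\theta)$ must be excluded; even the existence of a vacuum energy at $\thb\neq0$ is an assumption \cite{AG}. The uniform average over $\theta$ is the projection on $Q=0$, and the closest earlier results are thus those on QCD at fixed topology \cite{BCNW,AFHO}. They give an expansion in $1/V$ around $\thb=0$ by a saddle point argument. This presupposes a smooth vacuum energy with a unique non-degenerate minimum, and correlation functions which are smooth in $\theta$.

We prove the selection without such hypotheses, in a lattice regularization in which the anomaly is exact. At weak coupling, on a torus of volume $V=L^d$, we obtain the following results (the precise statement is in Section 4a).

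\vspace{1mm}
\noindent i) Every angle $\theta\ne\theta_M$ is suppressed \textit{exponentially in the volume}, whereas cancellations in the integral over $\theta$ cost at most the exponential of a \textit{surface}.

\vspace{1mm}
\noindent ii) In the correlation functions $\thop=\theta_M$ and $CP$ is conserved, up to $O(L^{-1/2})$. This holds for every analytic spectral density which is positive at $\theta_M$.

\vspace{1mm}
\noindent iii) The integration over $\theta$ is a non-local operation, but the limit states are Gibbs states of the \textit{local} theory with $\theta=\theta_M$. The same holds in all sectors with $Q=o(V)$.

\vspace{1mm}
\noindent iv) The quark condensate agrees with that of the theory with $\theta=\theta_M$, in mean square over the mass, whether or not the Gibbs state is unique.

\vspace{1mm}
The main step is to show that $Q$ contains a number of order $V$ of exactly independent two-valued variables, although the fermion determinant couples all the links. Section 2 treats the corresponding problem for spins. Section 3 displays the mechanism in a soluble limit of the Schwinger model. Section 4 contains the theorem and its proof, with three estimates deferred to the Appendices. Throughout, the lattice spacing is fixed, and $c,C$ are positive constants, independent of the volume, which may change from line to line.

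\section{Spin variables and volume effects}

Consider spins $\sigma\in\{0,1\}^I$, with $I$ finite, and with probability proportional to
\begin{equation}\label{spin}
\exp\Big(-\sum_{\emptyset\ne A\subset I}J_A\sigma_A\Big),\qquad \sigma_A=\prod_{i\in A}\sigma_i,\qquad
\max_i\sum_{A\ni i}e^{|A|}|J_A|\le K .
\end{equation}
The couplings are real and $K\ge1$ is arbitrary, so that the system may have long range order. Nevertheless a finite fraction of the spins can be regarded as free. The argument combines the Edwards--Sokal coupling \cite{ES} with the extraction of independent variables used for local limit theorems \cite{DT,McD}.

\begin{lemma}\label{free}
On an enlarged probability space there is a random set $F\subset I$ such that, given $F$ and the spins outside $F$, the spins in $F$ are independent and uniform. Moreover $\PP(|F|<c|I|)\le e^{-c|I|}$, with $c>0$ depending only on $K$.
\end{lemma}

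\begin{proof}
Given $\sigma$, declare the sets $A$ open, independently, with probabilities
$$\pi_A=1-\exp\big(J_A\sigma_A-\max(J_A,0)\big)\le1-e^{-|J_A|}\le|J_A| .$$
Let $F$ be the set of sites which belong to no open set. In the joint weight a closed set contributes $e^{-\max(J_A,0)}$, which does not depend on $\sigma$. An open set contributes a function of the spins outside $F$. This proves the first statement.

Now condition on $\sigma$. Each site lies in $F$ with probability at least $e^{-K}$, so the mean $\mu$ of $|F|$ is at least $e^{-K}|I|$. Reveal the indicators $\xi_A$ of the open sets one at a time. The martingale increments of $|F|$ are $(\xi_A-\pi_A)\Delta_A$, where $\Delta_A$ depends only on the earlier indicators and $|\Delta_A|\le|A|$. We have $\EE e^{v(\xi_A-\pi_A)}\le\exp[\pi_A(e^v-1-v)]$, and $e^v-1-v\le\lambda^2e^{|A|}$ if $|v|\le\lambda|A|$ and $0\le\lambda\le1$. Hence
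$$\EE\big(e^{-\lambda(|F|-\mu)}\,\big|\,\sigma\big)\le e^{\lambda^2K|I|}.$$
With $\lambda=e^{-K}/4K$, the probability that $|F|\le e^{-K}|I|/2$ is at most $\exp(-e^{-2K}|I|/16K)$.
\end{proof}

Free spins have two effects on an additive charge. They suppress its characteristic function by a volume term, and they make neighbouring values of the charge almost indistinguishable. We write $\EE[\Phi;Q=n]$ for $\EE[\Phi\,1_{Q=n}]$.

\begin{lemma}\label{coins}
Let a random variable $X$ determine a finite set $F$ and an integer $Q_0$. Given $X$, let $\sigma$ be uniform on $\{0,1\}^F$, and put $Q=Q_0+\sum_{i\in F}\sigma_i$. Assume that $\PP(|F|<c_0V)\le e^{-c_0V}$. Then, for large $V$,
\begin{equation}\label{char}
|\EE\, e^{-i\alpha Q}|\le e^{-cV(1-\cos\alpha)},\qquad\alpha\in\mathbb R .
\end{equation}
Furthermore, let $1/V\le t\le1/4$, and let $\Phi(X,\sigma)$ satisfy $|\Phi|\le1$ and change by at most $t$ when one spin is flipped. Then, for all $n$,
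\begin{equation}\label{step}
\big|\EE[\Phi;Q=n\pm1]-\EE[\Phi;Q=n]\big|\le Ct\,\PP(Q=n)+Ce^{-ct^2V}.
\end{equation}
The constants depend only on $c_0$.
\end{lemma}

\begin{proof}
Put $\delta=e^{-c_0V}$ and $y=\exp[-c_0V(1-\cos\alpha)/8]\ge\delta^{1/4}$. Since $|\cos(\alpha/2)|\le e^{-(1-\cos\alpha)/4}$,
$$|\EE e^{-i\alpha Q}|\le\EE|\cos(\alpha/2)|^{|F|}\le(1-\delta)y^2+\delta=y-(1-y)\big[(1-\delta)y-\delta\big].$$
The square bracket is positive for large $V$, and (\ref{char}) follows.

For (\ref{step}), the event $|F|<c_0V$ contributes at most $\delta$. Otherwise fix $X$ and put $N=|F|$, $k=n-Q_0$, $b_k=2^{-N}\binom Nk$. Let $\phi_k$ be the mean of $\Phi$ over the configurations with $k$ spins equal to one. We must estimate $b_{k\pm1}\phi_{k\pm1}-b_k\phi_k$.

If $|k-N/2|\le tN$, then $|b_{k\pm1}/b_k-1|\le8t+4/N\le Ct$. Also $|\phi_{k\pm1}-\phi_k|\le t$, because the two uniform distributions can be coupled by flipping one spin chosen at random. The difference is then at most $Ct\,b_k$. If $|k-N/2|>tN$, Hoeffding's bound $b_j\le\exp[-2(j-N/2)^2/N]$ shows that $b_k$ and $b_{k\pm1}$ are at most $e^{2-t^2N}$. Averaging over $X$ gives (\ref{step}).
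\end{proof}

\section{A lesson from the Schwinger model.\\ Static limit and $CP$ symmetry}

When the fermions are so heavy that only the phase of their determinant remains, the lattice Schwinger model is solved by a standard calculation. The plaquette angles $F_p$ have a common density $w$, which we take smooth, even and supported near zero. They are independent, except for the condition that $Q=\sum_pF_p/2\pi$ be an integer. Thus $p_n$ is proportional to the convolution power $w^{*V}(2\pi n)$, and by Poisson summation
\begin{equation}
Z(\theta)\propto\sum_{k\in\mathbb Z}\hat w(k+\thb/2\pi)^V,\qquad \hat w(v)=\int dF\,w(F)e^{-ivF}.
\end{equation}
For small fixed $\thb\neq0$ the term $k=0$ dominates, and $\langle F_p\rangle\to i(\hat w'/\hat w)(\thb/2\pi)\ne0$. This is the background electric field.

If instead $\theta$ is integrated over, the joint density of $j$ plaquettes is
\begin{equation}
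w(F_1)\cdots w(F_j)\,\frac{w^{*(V-j)}(-F_1-\dots-F_j)}{w^{*V}(0)} .
\end{equation}
By the local central limit theorem the ratio tends to one. One recovers the state with $\thb=0$, which has no electric field.

The calculation relies on two facts:

\noindent 1) the charge is a sum of many independent contributions;

\noindent 2) the sector $Q=0$ is not too improbable.

\noindent With dynamical fermions, or in four dimensions, neither is evident, and no central limit theorem is available. We shall prove substitutes for both. They are Lemma \ref{decomp} and eq.\,(\ref{pn}) below.

\section{Gauge field topology and the selection of the vacuum angle}

\noindent{\bf\textit{a) Regularization and statement of the result}}
\vspace{1mm}

We treat together QCD ($d=4$, $G=SU(N)$, $N\ge2$) and the Schwinger model ($d=2$, $G=U(1)$), with $N_f\ge1$ flavours in the defining representation. The lattice is $(\mathbb Z/L\mathbb Z)^d$ with $L$ even, and all fields are periodic. The link variables are $U_b$, the plaquette variables are $U_p$, and $dU$ is the normalized Haar measure. Fix $0<\eps\le1/60$. The gauge action is of L\"uscher's type \cite{Lu}:
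\begin{equation}
S=\sum_ps(U_p),\qquad s(g)=\frac{\mathrm{Re}\tr(1-g)}{1-\|1-g\|^2/\eps^2}\quad\mbox{if }\|1-g\|<\eps,
\end{equation}
and $s(g)=+\infty$ otherwise. Fields with $\|1-U_p\|<\eps$ for all $p$ are called \textit{admissible}.

Let $D_W$ be the massless Wilson--Dirac operator and $H=\gamma_5(D_W-1)$. We use two known results.

\vspace{1mm}
\noindent(A) \textit{Spectral bounds} \cite{HJL,Ne2}. One has $\|H\|\le2d-1$. If $\|1-U_p\|\le\eps'$ for all $p$, then $H^2\ge1-(2+\sqrt2)\binom d2\eps'$. In particular $H^2\ge1/2$ for $\eps'=\eps$.

\vspace{1mm}
\noindent(B) \textit{Lattice index theorem} (\cite{Ad} for $d=4$; \cite{Ya,AFF} for even $d$). Take a smooth connection on a $G$-bundle over the flat torus, and define link variables by parallel transport. For small enough lattice spacing, $-\frac12\Tr\sgn H$ equals the index of the continuum Dirac operator, up to a sign convention.

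\vspace{1mm}
The overlap operator \cite{Ne1}, its index and the massive operator are
\begin{equation}
\begin{gathered}
D=1+\gamma_5\sgn H,\qquad Q=-\tfrac12\Tr\sgn H\in\mathbb Z,\\
D_M=D+(MP_++M^\dagger P_-)(1-D/2),
\end{gathered}
\end{equation}
with $P_\pm=(1\pm\gamma_5)/2$. Write $M=A_1mA_2^\dagger$, with $A_1,A_2$ unitary and $m=\mathrm{diag}(m_j)$, $0<m_j\le1$. The projections $\hat P_\pm=(1\mp\sgn H)/2$ satisfy $D\hat P_\pm=P_\mp D$ and $(1-D/2)\hat P_\pm=P_\pm(1-D/2)$. Therefore
$$D_M=(A_1P_++A_2P_-)\,D_m\,(A_2^\dagger\hat P_++A_1^\dagger\hat P_-).$$
The rank of $\hat P_\pm$ is that of $P_\pm$ plus $\pm Q$, and one obtains the exact anomaly \cite{Lu0}
\begin{equation}\label{anom}
\det D_M=e^{i\theta_MQ}\prod_j\det D_{m_j}.
\end{equation}
Each $\det D_{m_j}$ is positive: the real eigenvalues of $D_{m_j}$ are $m_j$ or $2$, and the others come in conjugate pairs. The propagator $(1-D/2)D_M^{-1}$ differs from $\cS_m=(1-D/2)D_m^{-1}$ by constant chiral rotations. We always express the quark correlation functions, and define $C$ and $P$, in the rotated basis.

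With $Z(\theta)=\int dU\,e^{-\beta S-i\theta Q}\det D_M$, eq.\,(\ref{Zn}) holds for the probability measure
\begin{equation}\label{P}
\PP(dU)=Z(\theta_M)^{-1}\,e^{-\beta S}\prod_j\det D_{m_j}\;dU,\qquad p_n=\PP(Q=n).
\end{equation}
An \textit{observable} $O$ is a polynomial in continuous functions of finitely many links and in matrix elements $\cS_{m_j}(x,y)$ at fixed sites. By Wick's theorem this includes all correlation functions of gauge and quark fields. We put $\langle O\rangle_n=\EE[O\,|\,Q=n]$. For a spectral density $\rho\ge0$ on the circle, the prescription of \cite{St} reads
\begin{equation}\label{op}
\langle f(\thop)\,O\rangle_\rho=\frac{\int d\theta\,\rho(\theta)f(\theta)\,\EE[O\,e^{-i\thb Q}]}{\int d\theta\,\rho(\theta)\,\EE[e^{-i\thb Q}]} .
\end{equation}
Chiral rotations shift $\theta$, so the chirally symmetric choice is $\rho=1$.

The following form of locality is proved in Appendix A. It refines \cite{HJL} by keeping track of the \textit{length} of the paths in the expansion of the determinant.

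\begin{lemma}\label{loc}
Let $m_*\le m_j\le1$, with $m_*>0$. On fields with $\|1-U_p\|\le\eps$ for all $p$,
\begin{equation}\label{exp}
Q=\sum_{x}\sum_{k\ge1}q_{k,x},\qquad \sum_j\log\det D_{m_j}=\mathrm{const}+\sum_x\sum_{k\ge1}u_{k,x},
\end{equation}
where $|q_{k,x}|,|u_{k,x}|\le Ce^{-ak}$, $a>0$. Each term is a real, gauge invariant, translation covariant sum of Wilson loops of length at most $k$ through $x$, with coefficients independent of $L$. Under the reflection $R:x_1\mapsto-x_1$,
$$q_{k,x}(RU)=-q_{k,Rx}(U),\qquad u_{k,x}(RU)=u_{k,Rx}(U).$$
The matrix $\cS_{m_j}(x,y)$ has a similar expansion in paths from $x$ to $y$. The constants depend on the masses only through $m_*$, and those for $q_{k,x}$ do not depend on them.
\end{lemma}

The expansion also makes sense on $\mathbb Z^d$. For a finite set $\Lambda$ of links put
\begin{equation}\label{w}
w_\Lambda=\exp\Big(-\beta\sum_{p\cap\Lambda\ne\emptyset}s(U_p)+\sum_{\dist(x,\Lambda)\le k}u_{k,x}\Big),
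\end{equation}
with $w_\Lambda=0$ if the first sum is infinite. A \textit{Gibbs state with $\theta=\theta_M$} is a probability measure on the admissible fields on $\mathbb Z^d$ such that, for every $\Lambda$, the conditional density of the links in $\Lambda$, given the others, is proportional to $w_\Lambda$. States on the torus are regarded as states on periodic fields. They have weak limit points by compactness. By Lemma \ref{loc}, weak convergence implies convergence of all the observables.

\begin{theorem}
There is $\beta_0$, depending only on $G$, $N_f$ and $\eps$, such that the following holds for all $\beta\ge\beta_0$, all $m_*\in(0,1)$, all $M$ with singular values in $[m_*,1]$, and all large even $L$. The constants and the threshold for $L$ may depend on $\beta$ and $m_*$.

\vspace{1mm}
\noindent{\rm I)} For all $\theta$, and for $|n|\le cV$,
\begin{align}
|Z(\theta)|&\le Z(\theta_M)\,e^{-cV(1-\cos(\theta-\theta_M))},\label{vw}\\
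p_n&\ge e^{-C(L^{d-1}+|n|)}.\label{pn}
\end{align}

\noindent{\rm II)} Let $\rho$ and $f$ be analytic on the circle, with $\rho(\theta_M)>0$. For every observable $O$, as $L\to\infty$,
\begin{equation}\label{main}
\langle f(\thop)\,O\rangle_\rho=f(\theta_M)\,\langle O\rangle_0+\mathrm{O}(L^{-1/2}).
\end{equation}
The state $\langle\cdot\rangle_0$ is invariant under translations, reflections and charge conjugation. In particular $\langle e^{in\thop}\rangle_\rho\to e^{in\theta_M}$, and all $CP$ odd correlation functions tend to zero.

\vspace{1mm}
\noindent{\rm III)} If $n_L=o(V)$, every limit point of $\langle\cdot\rangle_{n_L}$ is a translation invariant Gibbs state with $\theta=\theta_M$. The same is true for $\langle\cdot\rangle_\rho$ and for $\PP$. If there is only one such state, all these sequences converge to it.

\vspace{1mm}
\noindent{\rm IV)} Let $\rho=1$ and $\Sigma_j=\tr\cS_{m_j}(0,0)$. With the other masses fixed,
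\begin{equation}\label{cond}
\int_{m_*}^1dm_j\,\big|\langle\Sigma_j\rangle_\rho-\EE\,\Sigma_j\big|^2\le C/L .
\end{equation}
\end{theorem}

Since $\beta_0$ does not depend on the masses, the theorem applies at all sufficiently small lattice spacings along any trajectory with $\beta\to\infty$ and non-zero masses $m_j\to0$ in lattice units.

\vspace{2mm}
\noindent{\bf\textit{b) Local insertion of an instanton}}
\vspace{1mm}

\begin{lemma}\label{switch}
There are a cube $B$, of side $3r$, two disjoint sets $\Omega^0,\Omega^1$ of configurations of its links, and a bijection $\tau:\Omega^0\to\Omega^1$, all independent of $\beta$, $M$ and $L\ge4r$, with these properties.

\noindent 1) $\tau$ preserves the Haar measure and changes only plaquettes contained in $B$. On $\Omega^0\cup\Omega^1$ all plaquettes of $B$ satisfy $\|1-U_p\|\le3\eps/4$.

\noindent 2) If $U$ is admissible and its restriction to $B$ lies in $\Omega^0$, then $Q(\tau U)=Q(U)+1$.

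\noindent 3) Outside $\Omega^0$ one has $\sum_{p\subset B}s(U_p)\ge s_*$, for a constant $s_*>0$.
\end{lemma}

\begin{proof}
Use a generator of $\pi_{d-1}(G)$ to build a bundle of index $\pm1$ over the continuum torus, trivialized outside a small ball. Choose a smooth connection which vanishes outside the ball in this trivialization. Transcribe it to a lattice of side $4r$, and reflect it if necessary. For large $r$, (B) gives a field $U^*$ with
$$Q(U^*)=1,\qquad\|1-U_p^*\|\le\eps/2,$$
and with $U^*_b=1$ unless $b$ touches a cube $B'$ of side $r$. Let $B$ be the concentric cube of side $3r$. The trivial field has $Q(1)=0$, by reflection symmetry.

Let $Q_B$ be the sum of the $q_{k,x}$ with $\dist(x,B')\le k\le r/3$. It is a continuous gauge invariant function of the links in $B$, the same for all $L\ge4r$. If two admissible fields $U,U'$ differ only on links touching $B'$, then
\begin{equation}\label{tail}
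|Q(U')-Q(U)-Q_B(U')+Q_B(U)|\le C\sum_{k>r/3}(r+1+2k)^de^{-ak}<\tfrac18 ,
\end{equation}
provided that $r$ is large. We fix such an $r$. In particular $|Q_B(U^*)-Q_B(1)-1|<1/8$.

Choose a spanning tree of the connected graph $B\setminus B'$, with a root, and extend it to a spanning tree of $B$. Let $\hat U$ be the gauge transform of $U$ which equals $1$ on the tree, the transformation being trivial at the root. Then $\hat U^*_b=1$ unless $b$ touches $B'$. Define
$$\Omega^0=\Big\{\max_{b\subset B}\|\hat U_b-1\|<\delta\Big\},\qquad
\Omega^1=\Big\{\max_{b\subset B}\|\hat U_b-\hat U^*_b\|<\delta\Big\}.$$
Let $\tau$ keep the tree links fixed and replace $\hat U_b$ by $\hat U^*_b\hat U_b$. At fixed tree links this is a left translation of each remaining link, so it preserves the Haar measure. It changes only links touching $B'$.

For small $\delta\le\eps/16$ the two sets are disjoint and 1) holds. By continuity we may also require that, on $\Omega^0$, the difference $Q_B(\tau U)-Q_B(U)$ be within $1/8$ of $Q_B(U^*)-Q_B(1)$. By (\ref{tail}) the integer $Q(\tau U)-Q(U)$ is then within $3/8$ of $1$, which proves 2). Finally, a field with trivial plaquettes in $B$ has $\hat U=1$, and 3) follows from the compactness of the complement of $\Omega^0$.
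\end{proof}

At weak coupling there is room for many such insertions. In Appendix B we prove that for every $\eta>0$ there is $C_\eta$, \textit{independent of $\beta$ and of the masses}, such that for large $L$
\begin{equation}\label{small}
\PP(S\ge vV)\le\exp\big[-\beta(v-\eta/2)V+C_\eta V\big],\qquad v>0 .
\end{equation}

\begin{lemma}\label{decomp}
For $\beta\ge\beta_0$ the measure $\PP$ has a representation satisfying the hypotheses of Lemma \ref{coins}. Here $Q$ is the topological charge, $F$ is a family of disjoint translates of $B$, and flipping a spin applies $\tau^{\pm1}$ in the corresponding cube.
\end{lemma}

\begin{proof}
For large $L$, fix a family of at least $V/(4r)^d$ disjoint translates $B_i$ of $B$. Call a cube \textit{marked} if its configuration lies in $\Omega^0\cup\Omega^1$. If fewer than half of the cubes are marked, then $S\ge\eta V$ with $\eta=s_*/(2(4r)^d)$. Put $\beta_0=2(C_\eta+1)/\eta$. By (\ref{small}) this event has probability at most $e^{-V}$, and on it we take $F=\emptyset$.

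Let $\ell$ be a large constant, to be fixed below. A greedy colouring divides the cubes into at most $C\ell^d$ classes, such that cubes in the same class are at distance at least $\ell$. Select the first class with the largest number of marked cubes, and let $I$ be the set of its marked cubes. Then $|I|\ge cV$. Applying $\tau^{\pm1}$ to marked cubes does not alter the markings, hence does not alter $I$.

Write $U=\tau^\sigma\omega$, where $\sigma\in\{0,1\}^I$ and $\omega$ has all the cubes of $I$ in $\Omega^0$. All the fields $\tau^\sigma\omega$ are admissible, and
$$Q(\tau^\sigma\omega)=Q(\omega)+\sum_{i\in I}\sigma_i .$$
Since $\tau$ preserves the Haar measure, the law of $\sigma$ given $\omega$ is proportional to the density (\ref{P}) at $\tau^\sigma\omega$. Expanding its logarithm in the monomials $\sigma_A$ gives the form (\ref{spin}). We must bound $K$ uniformly in $\omega$ and $L$.

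The gauge action gives only one-spin couplings, bounded by $C\beta$. By inclusion and exclusion, the coefficient of $\sigma_A$ in $u_{k,x}(\tau^\sigma\omega)$ is at most $2^{|A|}Ce^{-ak}$ in modulus. It vanishes unless one loop of length at most $k$ through $x$ meets all the cubes of $A$. In that case, if $i\in A$, the site $x$ is within distance $k$ of $B_i$. Moreover, following the loop orders $A$ as $i_1=i,i_2,\dots,i_l$, with $\sum_h\dist(B_{i_h},B_{i_{h+1}})\le k$. We use half of the decay $e^{-ak}$ to sum over these chains:
\begin{equation}
\sum_{A\ni i}e^{|A|}|J_A|\le C\beta+C\sum_k(1+k)^de^{-ak/2}\sum_{l\ge1}(2e)^l\zeta^{\,l-1},
\end{equation}
where
$$\zeta=\max_{i\in I}\sum_{i'\in I\setminus\{i\}}e^{-a\dist(B_i,B_{i'})/2}.$$
Choose $\ell$, depending on $m_*$, so large that $\zeta\le1/(4e)$. The right hand side is then bounded by a constant $K$.

Lemma \ref{free} now gives $F\subset I$. We take for $X$ the field $\omega$, the set $F$ and the spins in $I\setminus F$. Then $\PP(|F|<cV)\le e^{-V}+e^{-cV}$, which is the required bound with a smaller constant.
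\end{proof}

Eq.\,(\ref{vw}) now follows from (\ref{char}).

\vspace{2mm}
\noindent{\bf\textit{c) The weights of the topological sectors}}
\vspace{1mm}

To prove (\ref{pn}) we compare the two halves of the torus, whose charges have opposite signs under $R$. We use the factorization of the pure gauge action familiar from reflection positivity \cite{OS}. No such property is needed for the determinant.

Let $u_+$ and $Q_+$ be the sums of $u_{k,x}$ and $q_{k,x}$ over $0<x_1<L/2$ and $k<\min(x_1,L/2-x_1)$. They depend only on links in the open half $0<x_1<L/2$. The terms of (\ref{exp}) which belong neither to these sums nor to their mirror images have total modulus at most $CL^{d-1}$. Hence, on admissible fields,
\begin{equation}\label{halves}
\begin{gathered}
\Big|\sum_{k,x} u_{k,x}(U)-u_+(U)-u_+(RU)\Big|\le CL^{d-1},\\
|Q(U)-Q_+(U)+Q_+(RU)|\le CL^{d-1}.
\end{gathered}
\end{equation}
Let $\tilde\PP$ be the probability measure with density proportional to $\exp[-\beta S+u_+(U)+u_+(RU)]$. By the first bound, $\PP\ge e^{-CL^{d-1}}\tilde\PP$.

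Condition $\tilde\PP$ on the links in the hyperplanes $x_1=0$ and $x_1=L/2$. The density factorizes, so $Q_+(U)$ and $Q_+(RU)$ become independent and identically distributed. Their integer parts take at most $CV$ values. By the Cauchy--Schwarz inequality they coincide with probability at least $1/(CV)$, and in that case $|Q|\le CL^{d-1}$ by (\ref{halves}). Absorbing powers of $L$ in the exponential, we find an integer $n_0$ with
$$|n_0|\le CL^{d-1},\qquad p_{n_0}\ge e^{-CL^{d-1}}.$$
Now apply (\ref{step}) with $\Phi=1$ and $t$ a small constant. It gives $p_{n\pm1}\ge p_n/2-Ce^{-cV}$, and by iteration
$$p_n\ge2^{-|n-n_0|}p_{n_0}-2Ce^{-cV}.$$
If $|n|/V$ is below a small constant and $L$ is large, the last term is less than half of the first. This proves (\ref{pn}), and with it part I.

\vspace{2mm}
\noindent{\bf\textit{d) Alignment and $CP$ symmetry}}
\vspace{1mm}

Let $O$ be an observable, normalized so that $|O|\le1$, and let $\Phi=V^{-1}\sum_xO_x$ be the mean of its translates. By translation invariance,
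$$a_n\equiv\EE[O;Q=n]=\EE[\Phi;Q=n].$$
By Lemma \ref{loc}, applying $\tau^{\pm1}$ in one cube changes $\Phi$ by at most $C/V$.

Take $t=t_0L^{-1/2}$, so that $t^2V=t_0^2L^{d-1}$. By (\ref{pn}), if the constant $t_0$ is large, the last term of (\ref{step}) is at most $tp_0$. Hence
$$|a_{n\pm1}-a_n|\le Ct\,(p_n+p_0).$$
For $O=1$ this gives $p_n+p_0\le2p_0e^{Ct|n|}$ by induction. For general $O$ it follows that
\begin{equation}\label{ratio}
|a_n-a_0|\le Ct\,|n|\,e^{Ct|n|}\,p_0\qquad\mbox{for all }n .
\end{equation}
Let $g$ be analytic on the circle. The coefficients $g_n=(2\pi)^{-1}\int d\theta\,g(\theta)e^{-in\thb}$ decay exponentially and their sum is $g(\theta_M)$. Since $t\to0$, eq.\,(\ref{ratio}) gives
$$\int\frac{d\theta}{2\pi}\,g(\theta)\,\EE[Oe^{-i\thb Q}]=\sum_ng_na_n=p_0\big[g(\theta_M)\langle O\rangle_0+\mathrm O(t)\big].$$
Use this with $g=\rho f$ in the numerator of (\ref{op}), and with $g=\rho$, $O=1$ in the denominator. The denominator is non-zero for large $L$, and (\ref{main}) follows.

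Reflections and charge conjugation preserve the measure (\ref{P}), send $Q$ to $\pm Q$, and transform $\cS_m$ in the usual covariant way. They are therefore symmetries of $\langle\cdot\rangle_0$. This proves part II.

\vspace{2mm}
\noindent{\bf\textit{e) The infinite volume states}}
\vspace{1mm}

As in the large deviation approach to the equivalence of ensembles \cite{Ge}, we show that a macroscopic violation of the Gibbs condition is much less probable than the sector under consideration. Let $h$ be a real continuous function of finitely many links, and put
\begin{equation}\label{Y}
Y_0(U)=\int dU'_\Lambda\;w_\Lambda(U')\,[h(U)-h(U')],
\end{equation}
where $U'=U$ outside $\Lambda$. Let $Y=\sum_xY_x$ be the sum of the translates of $Y_0$ on the torus. In Appendix C we prove that
\begin{equation}\label{conc}
\PP(|Y|>vV)\le2e^{-cv^2V},\qquad v>0 .
\end{equation}
Since $Y_0$ is bounded, $|\langle Y_0\rangle_n|\le v+Ce^{-cv^2V}/p_n$. By (\ref{pn}), $\langle Y_0\rangle_{n_L}\to0$ if $n_L=o(V)$.

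On $\mathbb Z^d$, the function $Y_0$ is continuous on the compact set of fields with $\|1-U_p\|\le\eps$, because $e^{-\beta s}$ is continuous and (\ref{exp}) converges uniformly. On periodic fields it differs from its torus version by at most $Ce^{-cL}$. Therefore every limit point $\nu$ satisfies $\nu(Y_0)=0$. With $z_\Lambda=\int dU'_\Lambda\,w_\Lambda(U')$ this reads
\begin{equation}\label{dlr}
\nu(z_\Lambda h)=\nu\Big(\int dU'_\Lambda\,w_\Lambda(U')h(U')\Big).
\end{equation}
This is an equality of finite measures, so it extends to bounded measurable $h$.

By (\ref{small}) and (\ref{pn}) we have $\langle S\rangle_{n_L}\le CV$. Lower semicontinuity gives $\nu(s(U_p))<\infty$ for every $p$. Thus $\nu$ is carried by admissible fields, and $z_\Lambda>0$ almost surely. In (\ref{dlr}) replace $h$ by $h\,z_\Lambda^{-1}1_{z_\Lambda>\delta}$ and let $\delta\to0$. Since $z_\Lambda$ depends only on the links outside $\Lambda$, the result is the Gibbs condition. The same argument applies to $\PP$ itself, and $\langle\cdot\rangle_\rho$ has the same limit points as $\langle\cdot\rangle_0$ by part II. This proves part III.

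For part IV, note that $\langle\Sigma_j\rangle_\rho=\langle\Sigma_j\rangle_0$ if $\rho=1$. As functions of $m_j$, put
$$\varphi=V^{-1}\log Z(\theta_M),\qquad\varphi_0=\varphi+V^{-1}\log p_0 .$$
The first two derivatives of $\log\det D_{m_j}$ are $\Tr\cS_{m_j}$ and $-\Tr\cS_{m_j}^2$, both bounded by $CV$. Hence $\varphi'=\EE\Sigma_j$ and $\varphi_0'=\langle\Sigma_j\rangle_0$ are bounded. Each of $\varphi''$ and $\varphi_0''$ is a non-negative variance term plus a bounded term. It follows that $\int(|\varphi''|+|\varphi_0''|)\,dm_j\le C$. By (\ref{pn}), $\psi=\varphi-\varphi_0$ satisfies $|\psi|\le C/L$ uniformly on $[m_*,1]$. Therefore
$$\int(\psi')^2dm_j=[\psi\psi']_{m_*}^1-\int\psi\psi''\,dm_j\le C/L,$$
which is (\ref{cond}). This completes the proof of the theorem.

\vspace{2mm}
\noindent{\bf\textit{f) Consequences}}
\vspace{1mm}

\noindent 1) \textit{At fixed angle the same model violates $CP$.} The function $Z(\theta)$ is real, and the mean charge at angle $\theta$ is $i\,\partial_\theta\log Z$. Let $0<\alpha\le\pi$. By (\ref{vw}) and the mean value theorem, in every large volume there is $\thb\in(0,\alpha)$ at which the mean of $Q/V$ has modulus at least $c\alpha$. (If $Z$ has a zero in this range, $\partial_\theta\log Z$ is unbounded before the first one.) The symmetry in part II is thus an effect of the integration over $\theta$.

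\vspace{1mm}
\noindent 2) \textit{The mass term is responsible for the selection.} If one mass vanishes, the determinant vanishes for $Q\neq0$. It does not vanish near a flat field with generic holonomy. At fixed $L$ and $\rho=1$, one therefore has $|\langle e^{in\thop}\rangle_\rho|=p_n/p_0\to0$ as $m_1\to0$, for $n\ne0$. By part II the limits $m_1\to0$ and $L\to\infty$ do not commute, as asserted in \cite{St}.

\vspace{1mm}
\noindent 3) \textit{Stability.} The theorem holds for all values of the phases of $M$, so a correction to them needs no retuning. One may also add to the action a real finite combination of Wilson loops, summed over translations and invariant under reflections and charge conjugation. Such a term can be included in the $u_{k,x}$, and changes only $\beta_0$ and the constants. Other $CP$ odd operators, such as those generated by the weak interactions, make (\ref{P}) complex and are not covered.

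\vspace{1mm}
\noindent 4) \textit{Order of limits.} In \cite{ACGT} the limit $V\to\infty$ is taken with $|Q|$ bounded by a fixed $n_1$. By (\ref{ratio}), whenever $\sum_{|n|\le n_1}e^{-in\thb}\neq0$, the resulting expectations equal $\langle O\rangle_0+\mathrm O(L^{-1/2})$. In the present regularization that prescription and the one of \cite{St} have the same limit states.

\section{Appendix A: Locality of the fermion determinant}

We prove Lemma \ref{loc}. Put $\bar H=H/2d$. By (A), $1/(8d^2)\le\bar H^2\le1$. Define
\begin{equation}\label{Ez}
\cE(z)=z\bar H\,\big[1-z^2(1-\bar H^2)\big]^{-1/2}=\sum_{l\ge0}\binom{2l}l4^{-l}\,z^{2l+1}\,\bar H(1-\bar H^2)^l .
\end{equation}
Then $\cE(1)=\sgn H$, and the coefficient of $z^k$ is an odd polynomial in $H$ of degree at most $k$. Let $\varrho>1$ be close to one. By the spectral theorem, for $|z|\le\varrho$,
$$\|\cE(z)\|\le\max_{1/(8d^2)\le y\le1}\frac{\varrho\sqrt y}{\sqrt{1-\varrho^2(1-y)}} .$$
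This bound does not depend on $U$ or $L$, and it tends to $1$ as $\varrho\downarrow1$. Let $q_{k,x}$ be the coefficient of $z^k$ in $-\frac12\tr\cE(z)(x,x)$. Cauchy's estimate gives its exponential decay.

Next, $D_{m_j}=(1+m_j/2)[1+\kappa_j\gamma_5\cE(1)]$, with $\kappa_j=(2-m_j)/(2+m_j)<1$. Choose $\varrho$, depending on $m_*$, so that $\kappa_j\|\cE(z)\|\le\kappa'<1$ for $|z|\le\varrho$. Then $\log[1+\kappa_j\gamma_5\cE(z)]$ and $[1+\kappa_j\gamma_5\cE(z)]^{-1}$ are analytic and uniformly bounded in this disc. Their $k$-th Taylor coefficients have norm at most $C\varrho^{-k}$. They are polynomials in $\gamma_5$ and $H$, of degree at most $k$ in $H$.

Let $u_{k,x}$ be the real part of the coefficient of $z^k$ in $\sum_j\tr\log[1+\kappa_j\gamma_5\cE(z)](x,x)$. Since the determinants are positive, (\ref{exp}) follows at $z=1$. The propagator is expanded in the same way. The operator $H$ has only on-site and nearest neighbour terms, so a polynomial of degree $k$ in $H$ is a sum over paths of length at most $k$.

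Finally, let $\Gamma$ be the reflection of the sites combined with $i\gamma_1\gamma_5$. Then $H(RU)=-\Gamma H(U)\Gamma^{-1}$ and $\Gamma\gamma_5\Gamma^{-1}=-\gamma_5$. Thus $\cE(z)$ is odd and $\gamma_5\cE(z)$ is even under reflection, which gives the stated transformation laws.

\section{Appendix B: A bound on the action, uniform in the masses}

We prove (\ref{small}). In this appendix the constants depend neither on $\beta$ nor on the masses. Since $\|D_{m_j}\|\le2$, the product of the determinants is at most $e^{CV}$. It suffices to show that
\begin{equation}\label{Zlow}
Z(\theta_M)\ge\exp(-\beta\eta V/2-C_\eta V).
\end{equation}
The difficulty is that the determinants can be very small for light quarks, even on smooth fields. We bound their logarithm on average.

Let $X_b$ be independent and uniform in the ball $\|X\|\le\delta$ of the Lie algebra, and let $t$ be uniform in $[1/2,1]$. For small $\delta=\delta(\eta)$ the field $U_b=e^{tX_b}$ is admissible and has $S\le\eta V/2$. Its law has density at most $e^{C_\eta V}$ with respect to $dU$. Write $\Delta(t)$ for the product of the determinants in this field. By Jensen's inequality,
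\begin{equation}\label{jensen}
\log Z(\theta_M)\ge-C_\eta V-\beta\eta V/2+\EE_{X,t}\log\Delta(t).
\end{equation}

Fix $X$, and define $H(z)$ for complex $z$ by replacing $U_b^{\pm1}$ with $e^{\pm zX_b}$. For $|z|\le2$ we have $\|H(z)-H(0)\|\le C\delta$, and $H(0)^2\ge1$ by (A). For small $\delta$ it follows that $\|1-\bar H(z)^2\|\le1-1/(8d^2)$. The series for $\sgn H$ given by (\ref{Ez}) then converges uniformly. Hence $\Delta(z)$ extends analytically to $|z|\le2$, with $|\Delta(z)|\le e^{C_1V}$.

At $z=0$ the field is trivial. The eigenvalues $\lambda(p)$ of the free overlap operator vanish only at $p=0$, and $|\lambda(p)|\ge c|p|$ for $p\in(-\pi,\pi]^d$. Since $|\lambda-1|=1$,
$$|\lambda+m_j(1-\lambda/2)|^2=|\lambda|^2+m_j^2|1-\lambda/2|^2\ge|\lambda|^2 .$$
The sum of $\log|p|$ over the non-zero lattice momenta is at least $-CV$. The modes with $p=0$ contribute at least a fixed power of $m_*$, which exceeds $e^{-V}$ for large $L$. Thus $\Delta(0)\ge e^{-CV}$.

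The function $\chi=\log|\Delta|-C_1V$ is subharmonic and non-positive. Consider the disc $|z|<2$ slit along $[1/2,1]$. Its harmonic measure seen from $0$ has, on the slit, a density bounded below by an absolute constant $c>0$. Therefore
$$-CV\le\chi(0)\le c\int_{1/2}^1\chi(t)\,dt .$$
So the last term of (\ref{jensen}) is at least $-CV$, and (\ref{Zlow}) follows.

\section{Appendix C: Fluctuations of the Gibbs condition}

We prove (\ref{conc}) by the method of exchangeable pairs \cite{Ch}. Let $\Lambda_x$ and $h_x$ be the translates of $\Lambda$ and $h$. On pairs of fields which agree outside $\Lambda_x$ consider the measure
$$d\mu_x=\PP(dU)\,w_{\Lambda_x}(U')\,dU'_{\Lambda_x}.$$
It is carried by admissible pairs, and its marginals are at most $C\,\PP$. It is symmetric under $U\leftrightarrow U'$, because the density of $\PP$ is $w_{\Lambda_x}$ times a function of the links outside $\Lambda_x$.

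For such a pair, $|Y_y(U)-Y_y(U')|\le Ce^{-c\dist(x,y)}$. For nearby $x,y$ this is the boundedness of $Y_y$. For distant $x,y$, neither $h_y$ nor the plaquettes meeting $\Lambda_y$ are affected. The only terms of $w_{\Lambda_y}$ which change are the $u_{k,x'}$ with $x'$ within distance $k$ of both $\Lambda_x$ and $\Lambda_y$, and Lemma \ref{loc} bounds their sum. Summing over $y$ gives $|Y(U)-Y(U')|\le C$.

By the symmetry of $\mu_x$, for real $\lambda$,
$$\EE[Y_xe^{\lambda Y}]=\frac12\int d\mu_x\,[h_x(U)-h_x(U')]\,[e^{\lambda Y(U)}-e^{\lambda Y(U')}].$$
Since $|e^v-e^{v'}|\le|v-v'|(e^v+e^{v'})/2$, the modulus of this is at most $C|\lambda|\,\EE e^{\lambda Y}$. Summing over $x$ and integrating in $\lambda$, we obtain $\log\EE e^{\lambda Y}\le C\lambda^2V$. Eq.\,(\ref{conc}) follows from Markov's inequality.

\section{Conclusions}

In weakly coupled lattice QCD with exact chiral symmetry, the quark masses select $\thop=\theta_M$ once the spectrum of $\thop$ is integrated over. The selection follows from two estimates. Local instanton insertions suppress every other angle by a volume term, while a reflection argument limits the cost of fixing the charge to a surface term. The limit states are $CP$ symmetric Gibbs states of the local theory with $\theta=\theta_M$.

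The result has definite limits. The constants depend on the lattice spacing, and we do not construct the continuum limit. The rate $L^{-1/2}$ is weaker than the rate $1/V$ obtained in \cite{BCNW,AFHO} under additional assumptions. We do not prove that the limit is a single pure phase, so a spontaneous breaking of $CP$ within the theory at $\theta=\theta_M$ is not excluded. Finally, the theorem identifies the state defined by the Euclidean prescription (\ref{op}). Since $\thop$ is conserved, it describes no relaxation in real time. Whether nature is in that state is a separate question \cite{KMR,BHM}.

\begin{thebibliography}{99}
\bibitem{Ai} W.-Y. Ai, Status of the strong $CP$ problem, arXiv:2609.00620.
\bibitem{St} F. Strocchi, The strong CP problem revisited and solved by the gauge group topology, arXiv:2404.19400.
\bibitem{MS} G. Morchio and F. Strocchi, Boundary terms, long range effects, and chiral symmetry breaking, in \textit{Fields and Particles}, Springer 1990.
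\bibitem{Lee} T. Lee, Resolution of the strong CP problem, hep-ph/0006349.
\bibitem{VW} C. Vafa and E. Witten, Phys. Rev. Lett. {\bf 53} (1984) 535.
\bibitem{AG} V. Azcoiti and A. Galante, Parity and CT realization in QCD, hep-th/9901068.
\bibitem{BCNW} R. Brower, S. Chandrasekharan, J. W. Negele and U.-J. Wiese, QCD at fixed topology, hep-lat/0302005.
\bibitem{AFHO} S. Aoki, H. Fukaya, S. Hashimoto and T. Onogi, Finite volume QCD at fixed topological charge, arXiv:0707.0396.
\bibitem{ES} R. G. Edwards and A. D. Sokal, Phys. Rev. D {\bf 38} (1988) 2009.
\bibitem{DT} R. L. Dobrushin and B. Tirozzi, Commun. Math. Phys. {\bf 54} (1977) 173.
\bibitem{McD} D. R. McDonald, Theory Probab. Appl. {\bf 24} (1980) 613.
\bibitem{Lu} M. L\"uscher, Nucl. Phys. B {\bf 549} (1999) 295.
\bibitem{HJL} P. Hern\'andez, K. Jansen and M. L\"uscher, Nucl. Phys. B {\bf 552} (1999) 363.
\bibitem{Ne2} H. Neuberger, Bounds on the Wilson Dirac operator, hep-lat/9911004.
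\bibitem{Ad} D. H. Adams, On the continuum limit of fermionic topological charge in lattice gauge theory, hep-lat/0009026.
\bibitem{Ya} M. Yamashita, A lattice version of the Atiyah--Singer index theorem, arXiv:2007.06239.
\bibitem{AFF} S. Aoki, H. Fukaya, M. Furuta, S. Matsuo, T. Onogi and S. Yamaguchi, The index of lattice Dirac operators and $K$-theory, arXiv:2407.17708.
\bibitem{Ne1} H. Neuberger, Phys. Lett. B {\bf 417} (1998) 141.
\bibitem{Lu0} M. L\"uscher, Phys. Lett. B {\bf 428} (1998) 342.
\bibitem{OS} K. Osterwalder and E. Seiler, Ann. Phys. {\bf 110} (1978) 440.
\bibitem{Ge} H.-O. Georgii, Ann. Probab. {\bf 21} (1993) 1845.
\bibitem{ACGT} W.-Y. Ai, J. S. Cruz, B. Garbrecht and C. Tamarit, Phys. Lett. B {\bf 822} (2021) 136616.
\bibitem{Ch} S. Chatterjee, Probab. Theory Relat. Fields {\bf 138} (2007) 305.
\bibitem{KMR} D. E. Kaplan, T. Melia and S. Rajendran, What can solve the strong CP problem?, arXiv:2505.08358.
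\bibitem{BHM} J. N. Benabou, A. Hook, C. A. Manzari, H. Murayama and B. R. Safdi, Clearing up the strong $CP$ problem, arXiv:2510.18951.
\end{thebibliography}

\end{document}
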